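\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Tmin}{T_{\min}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The order of a string and null controllability\\[2mm] of its fractional heat equation}\\[6mm]
{\small\textbf{Abstract:}
We determine the critical exponent for null controllability of $\partial_tu+L^\beta u=\mathbf 1_\omega f$, where $L$ is the operator of a string with an arbitrary finite mass distribution and $\omega$ is an interval. It equals the order of the uncontrolled part of the string. For $\beta\geq\frac14$ the equation is null controllable if and only if the eigenvalues $\sigma_j$ of this part satisfy $\sum\sigma_j^{-\beta}<\infty$. The number $\frac14$ is sharp: below it the equation can be controllable, after a positive waiting time, although the series diverges. We compute this time exactly when the string is homogeneous in $\omega$.}
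\end{flushleft}

\section{Introduction}

Let $m$ be a finite positive measure on $(0,1)$ with infinite support, and let $L=-\frac d{dm}\frac d{dx}$ be the associated operator in $L^2(m)$ with Dirichlet boundary conditions. Every positive regular Sturm--Liouville operator with Dirichlet conditions can be brought to this form, and singular measures give diffusions on fractal or countable sets. Fix an interval $\omega=(p,q)\subseteq(0,1)$ which contains at least two points of the support of $m$. For $\beta>0$ the equation
\begin{equation}\label{eq}
 \partial_tu+L^\beta u=\mathbf 1_\omega f,\qquad u(0)=u_0,
\end{equation}
is \emph{null controllable in time $T$} if for each $u_0\in L^2(m)$ some $f\in L^2((0,T);L^2(m))$ gives $u(T)=0$. We write $\Tmin\in[0,\infty]$ for the infimum of such times.

For constant coefficients the threshold is $\beta=\frac12$. Above it, controllability follows by the method of Lebeau and Robbiano, cf.\ \cite{LR,MZ,Mi}. The spectral inequality of Alessandrini and Escauriaza \cite{AE} extends this to measurable coefficients bounded above and below. For $\beta=1$ still weaker assumptions are treated in \cite{MRR}. For $\beta\leq\frac12$ M\"untz' theorem excludes scalar controls \cite{Fa,MZ}. Distributed controls were excluded much later by Koenig \cite{K1,K2}, for translation invariant operators. The positive results of Alphonse and Koenig \cite{AK} in this range need dense control sets.

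Which exponents give controllability for a general string appears to be unknown. Koenig \cite[\S1.3.2]{K2} suggests a general picture: the threshold should be read off from the growth in the spectral inequality, and degeneracies inside the control region should do no harm. There are two obstacles to a proof. Without regularity the eigenfunctions have no asymptotics and the eigenvalues $\lambda_n$ obey no gap condition. Moreover, the part of the string inside $\omega$ can make $\sum\lambda_n^{-\beta}$ diverge, and then the biorthogonal family required by the moment method \cite{FR} does not exist.

In this paper we find the threshold for every $m$. Let $(\sigma_j)$ be the Dirichlet eigenvalues of the uncontrolled strings $(0,p)$ and $(q,1)$, taken together. Their convergence exponent
\[
 \rho:=\inf\Big\{s>0:\sum\nolimits_j\sigma_j^{-s}<\infty\Big\}\in[0,\tfrac12]
\]
is the \emph{order} of the uncontrolled part. We prove that $\Tmin=0$ for $\beta>\rho$ and $\Tmin=\infty$ for $\beta<\rho$. If $\beta\geq\frac14$, the critical case is decided as well: controllability is equivalent to $\sum\sigma_j^{-\beta}<\infty$, see Theorem~\ref{main}.

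Our second result is that this equivalence fails for every $\beta<\frac14$. In that range we obtain a formula for $\Tmin$, valid for arbitrary uncontrolled parts as soon as the string is homogeneous near the ends of $\omega$, see Theorem~\ref{time}. It shows that $\Tmin$ is comparable to $\limsup j\sigma_j^{-\beta}$. The number $\frac14$ has a geometric origin. It is the least $\beta$ for which $z\mapsto z^{1/\beta}$ maps only one ray of the open right half-plane onto the positive axis.

The rest of this introduction collects facts about strings. Section~2 contains the sufficient and the necessary conditions which hold for all $m$. Section~3 deals with the minimal time below $\frac14$, and ends with the one case which we leave open.

\subsection*{Strings and their entire functions}

We write $\langle f,g\rangle:=\int fg\,dm$ without conjugation, $\|\cdot\|$ for the norm of $L^2(m)$, and $L^2(\omega):=L^2(\omega,m)$. The notation $X\lesssim Y$ means $X\leq CY$.

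The following facts are classical, cf.\ \cite{KK,DM}. We have $Lu=f$ if $u$ has a representative in $H_0^1(0,1)$ with $-u''=fm$. In this case $u$ and its one-sided derivatives are bounded by $C\|f\|$. The operator $L$ is selfadjoint and has simple eigenvalues $\lambda_n\gtrsim n^2$ with real orthonormal eigenfunctions $e_n$. Put $\mu_n:=\lambda_n^\beta$. Let $K(\cdot,s;\lambda)$ solve $-y''=\lambda ym$ with $y(s)=0$ and $y'(s)=1$. Then
\begin{equation}\label{prod}
 K(x,s;\lambda)=-K(s,x;\lambda)=(x-s)\prod_j\Big(1-\frac\lambda{\lambda_j(s,x)}\Big),\qquad s<x,
\end{equation}
where $\lambda_j(s,x)$ are the Dirichlet eigenvalues of the string $(s,x)$. These do not decrease when the interval shrinks. Likewise $\sigma_j\geq\lambda_j$.

The \emph{outer parts} of the string are $(0,p]$ and $[q,1)$. An outer part without mass plays no role and is discarded. We formulate everything for the left one, and the right one is handled by reflection.

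\begin{definition}
Let $\nu_j:=\lambda_j(0,p)$, and let $n(\cdot)$ be the counting function of these numbers. With $\varphi(x,\lambda):=K(x,0;\lambda)$ and $w\in L^2(m)$, set
\begin{gather*}
 D(\lambda):=\varphi(p,\lambda),\qquad D_1(\lambda):=\varphi'(p+,\lambda),\\
 N(\lambda):=\Big(\int_{(0,p]}|\varphi(\cdot,\lambda)|^2dm\Big)^{1/2},\qquad
 \hat w(\lambda):=\int_{(0,p]}w\,\varphi(\cdot,\lambda)\,dm .
\end{gather*}
\end{definition}

If $y(0)=0$ and $-y''=(\lambda y+w)m$ on $(0,p]$, Green's formula gives
\begin{equation}\label{green}
 y(p)D_1(\lambda)-y'(p+)D(\lambda)=\hat w(\lambda).
\end{equation}
Take $y=\varphi(\cdot,\lambda')$, and put $\lambda'=\bar\lambda$ or let $\lambda'\to\lambda$. With a dot denoting $d/d\lambda$, this gives
\begin{equation}\label{lagr}
 \Im(D_1\bar D)=-N^2\Im\lambda,\qquad \dot DD_1-\dot D_1D=N^2\quad\text{on }\mathbb R .
\end{equation}
The equation $\varphi(x)=x-\lambda\int_{(0,x)}(x-s)\varphi(s)\,dm(s)$ shows that $|\varphi(x)-x|$ and $|D_1-1|$ are $\lesssim|\lambda|N$. Since the function $x$ has nonzero norm on $(0,p]$, it follows that
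\begin{equation}\label{DN}
 1+|D|+|D_1|\lesssim(1+|\lambda|)N .
\end{equation}
The function $\varphi/D-x/p$ is the image of $\lambda x/p$ under the Dirichlet resolvent of $(0,p)$. Hence, in the other direction,
\begin{equation}\label{ND}
 N\lesssim|D|\Big(1+\frac{|\lambda|}{\dist(\lambda,\{\nu_j\})}\Big).
\end{equation}

\section{The critical exponent}

Put $y_u(t):=\mathbf 1_\omega e^{-tL^\beta}u$, and let $\|\cdot\|_T$ be the norm of $L^2((0,T);L^2(\omega))$. By duality \cite[\S11.2]{TW}, null controllability in time $T$ is equivalent to
\begin{equation}\label{obs}
 \|e^{-TL^\beta}u\|\lesssim\|y_u\|_T,\qquad u\in L^2(m),
\end{equation}
and controls can then be chosen with norm $\lesssim\|u_0\|$.

We shall verify \eqref{obs} by solving an interpolation problem in the Hardy space $H^2$ of $L^2(\omega)$-valued functions on $\Re z>0$. The passage from infinite to finite time in the next lemma is a compactness--uniqueness argument of the usual kind.

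\begin{lemma}\label{interp}
Let $T_1\geq0$. Let $\theta_n\in\mathbb C$ and $r_n\geq0$ satisfy $|\theta_n|\gtrsim e^{-T'\mu_n}$ for every $T'>T_1$, and $\sum|r_n/\theta_n|^2<\infty$. Assume that for every $w\in L^2(m)$ there is $g\in H^2$ with $\|g\|_{H^2}\lesssim\|w\|$ and
\[
 \big|\theta_n\langle w,e_n\rangle-\langle g(\mu_n),e_n\rangle\big|\leq r_n\|w\|,\qquad n\in\mathbb N .
\]
Then $\Tmin\leq T_1$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $g(z)=\int_0^\infty e^{-tz}f(t)\,dt$ with $f$ of $L^2$-norm $\lesssim\|w\|$. For a finite sum $u=\sum u_ne_n$ we have $\sum u_n\langle g(\mu_n),e_n\rangle=\int_0^\infty\langle f,y_u\rangle dt$. Taking the supremum over $\|w\|\leq1$ gives
\[
 \Big(\sum|\theta_nu_n|^2\Big)^{1/2}\leq C\Big(\int_0^\infty\|y_u\|^2dt\Big)^{1/2}+\sum r_n|u_n| .
\]
Fix $T_1<T'<T$, and let $\mathcal H$ be the closed span of $\{e_n:n>n_0\}$. If $n_0$ is large and $u\in\mathcal H$, the last sum is at most half the left side. Therefore
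\[
 \|e^{-T'L^\beta}u\|\leq C'\|y_u\|_{T'}+C'\mu_{n_0}^{-1/2}\|e^{-T'L^\beta}u\|,\qquad u\in\mathcal H,
\]
with $C'$ independent of $n_0$. After enlarging $n_0$, we obtain \eqref{obs} on $\mathcal H$ with time $T'$.

Let $\mathcal Y$ be the $\|\cdot\|_T$-closure of $\{y_u:u\in\mathcal H\}$. Suppose that $v\perp\mathcal H$ and $y_v\in\mathcal Y$. By the estimate just proved there is $\tilde v\in\mathcal H$ with $y_v(t)=y_{\tilde v}(t-T')$ for $T'<t<T$. By analyticity this holds for all $t>T'$. Thus $y_v(t)=O(e^{-\mu_{n_0+1}t})$, which forces $\langle v,e_n\rangle\mathbf 1_\omega e_n=0$ for $n\leq n_0$. If $\mathbf 1_\omega e_n$ were zero in $L^2(m)$, then $e_n$ would be affine on $\omega$ with two zeros, and would vanish identically. Hence $v=0$.

Since $\dim\mathcal H^\perp<\infty$, we conclude that $\|v\|\lesssim\dist(y_v,\mathcal Y)\leq\|y_{u+v}\|_T$ for $v\perp\mathcal H$ and $u\in\mathcal H$. Then also $\|y_u\|_T\lesssim\|y_{u+v}\|_T$, and \eqref{obs} follows.
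\end{proof}

\subsection{A sufficient condition}

\begin{proposition}\label{suff}
Let $\beta>0$. If $\sum\sigma_j^{-\beta}<\infty$, then $\Tmin=0$.
\end{proposition}

As in the flatness method \cite{MRR}, we solve the differential equation sideways. The point is that crossing $\omega$ costs only a polynomial in $\lambda$, however dense the spectrum of that part may be.

\begin{proof}
Let $e$ solve $-e''=\lambda em$, and put $a:=e(p)$, $b:=e'(p+)$. The operator $(Ve)(x):=\int_{(p,x)}(x-s)e(s)\,dm(s)$ is bounded in $L^2(\omega)$, and $(I+\lambda V)e=a+b(x-p)$ on $\omega$. The functions $1$ and $x-p$ are linearly independent in $L^2(\omega)$. With a biorthogonal pair $\psi_0,\psi_1$ and the transpose $V^t$ we get
\[
 a=\langle(I+\lambda V^t)\psi_0,e\rangle,\qquad b=\langle(I+\lambda V^t)\psi_1,e\rangle .
\]
For $x\leq p$, constancy of the Wronskian of $e$ and $K(\cdot,x;\lambda)$ gives
\[
 e(x)=a\Big(1-\lambda\int_{(x,p]}K(s,x;\lambda)\,dm(s)\Big)-b\,K(p,x;\lambda).
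\]
By \eqref{prod}, the values of $K$ occurring here are bounded by $e^{h(|\lambda|)}$, where $h(r):=\sum\log(1+r/\sigma_j)$. Integrate against $w$ over $(0,p]$, do the same on $[q,1)$, and add $\langle\mathbf 1_\omega w,e\rangle$. This produces an entire $L^2(\omega)$-valued function $G$ with
\[
 \langle w,e_n\rangle=\langle G(\lambda_n),e_n\rangle,\qquad
 \|G(\lambda)\|\lesssim(1+|\lambda|)^2e^{h(|\lambda|)}\|w\| .
\]

Set $\Omega(y):=h(|y|^{1/\beta})+(2+2/\beta)\log(1+|y|)$. If $\beta<1$, then $\int_0^\infty h(y^{1/\beta})y^{-2}dy$ is a constant multiple of $\sum\sigma_j^{-\beta}$. If $\beta\geq1$, we use $h(r)\lesssim\sqrt r$. In both cases $\int\Omega(y)(1+y^2)^{-1}dy<\infty$, and by monotonicity $\Omega(y)=o(|y|)$.

Let $\Theta$ be the outer function in $\Re z>0$ with $|\Theta(iy)|=e^{-\Omega(y)}$. By dominated convergence in the Poisson integral, $\log|\Theta(\mu)|=o(\mu)$ as $\mu\to+\infty$. Put $g(z):=\Theta(z)G(z^{1/\beta})$. The function $(1+z)^2g(z)$ is of zero exponential type, and its norm is $\lesssim\|w\|$ at the imaginary axis. By the Phragm\'en--Lindel\"of principle the same bound holds in the half-plane. Lemma~\ref{interp} applies with $T_1=0$, $\theta_n=\Theta(\mu_n)$ and $r_n=0$.
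\end{proof}

\subsection{Necessary conditions}

Proposition~\ref{suff} covers all $\beta>\frac12$, so from now on $\beta\leq\frac12$. Sectors are taken on the Riemann surface of the logarithm, and entire functions are lifted to it. We write
\[
 X\preceq Y\quad:\Longleftrightarrow\quad X\leq C(|\lambda|+|\lambda|^{-1})^CY\ \text{ for some }C .
\]

\begin{lemma}\label{im}
Let $F$ be analytic in an open sector, with values in a Hilbert space, and let $\|F\|\preceq M|\Im\lambda|^{-2}$ there. Then $\|F\|\preceq M$ in every smaller closed sector. The new constants depend only on the old ones and on the sectors.
\end{lemma}

\begin{proof}
Only points close to a real ray need attention. Such a point lies in the inner half of a disc $|\lambda-x|\leq r$ contained in the sector, where $x$ is real and $r$ is a fixed small multiple of $|x|$. On the boundary of the disc $|r^2-(\lambda-x)^2|=2r|\Im\lambda|$. Apply the maximum principle to $(r^2-(\lambda-x)^2)^2F(\lambda)$.
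\end{proof}

\begin{lemma}\label{trace}
Let \eqref{eq} be null controllable in time $T$, and let $w\in L^2(m)$. Then there are functions $X,X_1$, analytic in $S:=\{|\arg\lambda|<\min(2\pi,\frac\pi{2\beta})\}$, with
\begin{equation}\label{bez}
 XD_1-X_1D=e^{-T\lambda^\beta}\hat w,\qquad
 |X|+|X_1|\lesssim\frac{|\lambda|\,\|w\|}{\dist(\lambda,[0,\infty))},
\end{equation}
where the distance is measured in $\mathbb C$.
\end{lemma}

\begin{proof}
Let $f$ be a control of norm $\lesssim\|w\|$ which steers $w$ to zero, and put $g(z):=\int_0^Te^{-(T-t)z}\mathbf 1_\omega f(t)\,dt$. Then $\|g(z)\|\lesssim\|w\|$ for $\Re z\geq0$, and
\begin{equation}\label{mom}
 \langle e^{-T\mu_n}w+g(\mu_n),e_n\rangle=0,\qquad n\in\mathbb N .
\end{equation}
Consider $U(\lambda):=(L-\lambda)^{-1}\big(e^{-T\lambda^\beta}w+g(\lambda^\beta)\big)$. Its only possible poles in $S$ lie on the ray $\arg\lambda=0$, and \eqref{mom} removes them. Let $X$ and $X_1$ be the value and the right derivative of $U(\lambda)$ at $p$. As $g$ vanishes on $(0,p]$, the identity in \eqref{bez} is \eqref{green}. The estimate follows from the spectral theorem applied to $LU$.
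\end{proof}

\begin{proposition}\label{nec}
Let $\frac14\leq\beta\leq\frac12$. If $\Tmin<\infty$, then $\sum\sigma_j^{-\beta}<\infty$.
\end{proposition}

\begin{proof}
It suffices to treat $(\nu_j)$, and we may assume that this sequence is infinite. Apply Lemma~\ref{trace} with $w=\mathbf 1_{(0,p]}\varphi(\cdot,\nu_1)$. We have $D(\nu_j)=0\neq D_1(\nu_j)$, and $\hat w(\nu_j)=0$ exactly when $j\geq2$. Hence $z\mapsto X(z^{1/\beta})$ vanishes at $\nu_j^\beta$ for $j\geq2$, but not identically.

Since $\beta\geq\frac14$, this function is analytic in the whole half-plane $\Re z>0$. It is polynomially bounded in $\Re z\geq1$. For $|\arg\lambda|\leq\frac\pi2$ this is Lemma~\ref{im}. Otherwise it follows from \eqref{bez}, because
\[
 2\pi-|\arg\lambda|\geq\frac1\beta\Big(\frac\pi2-|\arg z|\Big)\geq\frac1{\beta|z|} .
\]
The Blaschke condition in $\Re z>1$ now gives $\sum\nu_j^{-\beta}<\infty$.
\end{proof}

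For $\beta<\frac14$ the sector $S$ no longer depends on $\beta$, and it is $\lambda^{1/4}$ which maps it onto a half-plane. This leads to the following quantities.

\begin{definition}\label{tau}
Let $0<\beta<\frac14$. For the left outer part set
\begin{gather*}
 H(\lambda):=\prod_j\Big(1+\Big(\frac\lambda{\nu_j}\Big)^{1/4}\Big)^2\Big(1+\Big(\frac\lambda{\nu_j}\Big)^{1/2}\Big)\in[1,\infty],\qquad\lambda>0,\\
 \tau:=\limsup_{\lambda\to+\infty}\frac1{\lambda^\beta}\log\frac{H(\lambda)}{N(\lambda)},\qquad
 \Delta:=\limsup_{\lambda\to+\infty}\frac{n(\lambda)}{\lambda^\beta}.
\end{gather*}
The corresponding numbers for the right outer part are $\tau'$ and $\Delta'$. For a discarded part they are $0$.
\end{definition}

\begin{proposition}\label{lower}
Let $0<\beta<\frac14$. There are positive constants $c_\beta,C_\beta$, depending only on $\beta$, such that $c_\beta\Delta\leq\tau\leq C_\beta\Delta$. Moreover, $\Tmin\geq\max\{\tau,\tau'\}$.
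\end{proposition}

\begin{proof}
For $\gamma\geq\frac14$ and positive $\lambda\notin\{\nu_j\}$ put $s_j:=|\log(\lambda/\nu_j)|$ and
\[
 \Gamma_\gamma(\lambda):=\sum_j\log\coth\frac{\gamma s_j}2,\qquad
 \tau_\gamma:=\limsup_{\lambda\to+\infty}\frac1{\lambda^\beta}\Big(\log\frac{|D(\lambda)|}{N(\lambda)}+\Gamma_\gamma(\lambda)\Big).
\]
By \eqref{prod} we have $pH=|D|\exp\Gamma_{1/4}$. So $\tau=\tau_{1/4}\geq\tau_\gamma$.

\medskip\noindent\textit{Step 1: Comparison with $\Delta$.}
Since $n(R)\lesssim\sqrt R$, for large $R$ the interval $[R,2R]$ contains a point $\lambda$ at distance at least $1$ from all $\nu_j$. There $N\lesssim\lambda|D|$ by \eqref{ND}, and $\Gamma_1\geq(n(2R)-n(R))\log3$. Summation over dyadic intervals gives $\tau_1\geq c_\beta\Delta$. On the other hand $N\gtrsim1/\lambda$ for $\lambda\geq1$ by \eqref{DN}, and
\[
 \log H(\lambda)\leq4\sum_j\log\Big(1+\Big(\frac\lambda{\nu_j}\Big)^{1/4}\Big)=\int_0^\infty\frac{n(t)}{1+(t/\lambda)^{1/4}}\,\frac{dt}t .
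\]
As $\beta<\frac14$, this yields $\tau\leq C_\beta\Delta$.

\medskip\noindent\textit{Step 2: Controllability in time $T$ implies $\tau_\gamma\leq T$ for all $\gamma>\frac14$.}
Let $\lambda_0\geq2$, $\lambda_0\notin\{\nu_j\}$. Apply Lemma~\ref{trace} to the unit vector $w=\mathbf 1_{(0,p]}\varphi(\cdot,\lambda_0)/N(\lambda_0)$. Rotate the pairs $(D,D_1)$ and $(X,X_1)$ by the same real angle into pairs $(P,P_1)$ and $(Y,Y_1)$, choosing the angle so that $P(\lambda_0)=0$.

The identities \eqref{lagr} and \eqref{bez} are invariant under this rotation. Together with \eqref{DN} they give $|\Im\lambda|\,N\lesssim(1+|\lambda|)|P|$, uniformly in $\lambda_0$. Hence the zeros of $P$ are real. By \eqref{lagr} they are simple and are not zeros of $P_1$. At each of them other than $\lambda_0$, formula \eqref{green} with $y=\varphi(\cdot,\lambda_0)$ gives $\hat w=0$, and so $Y=0$. Thus $Y(\lambda)(\lambda-\lambda_0)/P(\lambda)$ is analytic in $S$, and
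\[
 F(\lambda):=\frac{Y(\lambda)(\lambda-\lambda_0)}{P(\lambda)}\,D(\lambda)
\]
is analytic in $S$ and vanishes at every $\nu_j$. At $\lambda_0$ we have $YP_1=e^{-T\lambda_0^\beta}N$ and $\dot PP_1=N^2$. Therefore
\[
 F(\lambda_0)=e^{-T\lambda_0^\beta}\,\frac{D(\lambda_0)}{N(\lambda_0)} .
\]
Both $|Y|$ and $|D/P|$ are $\preceq|\Im\lambda|^{-1}$. By Lemma~\ref{im}, $|F|\preceq\lambda_0$ in $|\arg\lambda|\leq\frac\pi{2\gamma}$, with constants independent of $\lambda_0$. In the variable $\zeta=\lambda^\gamma$, the product of $F$ with a fixed power of $\zeta/(1+\zeta)^2$ is therefore bounded by $C\lambda_0$ in the right half-plane. Dividing out the Blaschke factors of the zeros $\nu_j^\gamma$ gives $|F(\lambda_0)|\lesssim\lambda_0^Ce^{-\Gamma_\gamma(\lambda_0)}$. This proves $\tau_\gamma\leq T$.

\medskip\noindent\textit{Step 3: The limit $\gamma\searrow\frac14$.}
Under the same hypothesis, Steps 1 and 2 give $\Delta<\infty$. Differentiation in $\gamma$ shows that for $\lambda\geq1$
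\[
 \Gamma_{1/4}(\lambda)-\Gamma_\gamma(\lambda)\leq\Big(\gamma-\frac14\Big)\sum_j\frac{s_j}{\sinh(s_j/4)}\lesssim\Big(\gamma-\frac14\Big)\lambda^\beta .
\]
The last estimate uses $n(t)\lesssim t^\beta$ and $\beta<\frac14$. Hence $\tau\leq T$, and by symmetry $\tau'\leq T$.
\end{proof}

\subsection{The order as threshold}

\begin{theorem}\label{main}
Let $m$ be a finite positive measure on $(0,1)$ with infinite support, and let $\omega$ be an open interval containing at least two points of the support.
\begin{enumerate}[$(i)$]
\item If $\beta>\rho$, then $\Tmin=0$. If $\beta<\rho$, then $\Tmin=\infty$.
\item If $\beta\geq\frac14$, then $\Tmin=0$ when $\sum\sigma_j^{-\beta}<\infty$, and $\Tmin=\infty$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{suff} and \ref{nec} give everything except the case $\beta<\min\{\rho,\frac14\}$. In that case $\Delta$ or $\Delta'$ is infinite, and Proposition~\ref{lower} applies.
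\end{proof}

\begin{remark}
The number $\rho$ can be found from $m$ without computing eigenvalues. A string is a diagonal canonical system in the spectral parameter $\sqrt\lambda$, and Romanov \cite[Theorem~2]{Ro} expresses the order of such a system through coverings by intervals.
\end{remark}

\begin{example}[Integrable coefficients]
Let $a,r>0$ a.e., let $V$ be real, and let $1/a$, $r$, $V$ be integrable on a bounded interval. Assume that the Dirichlet realisation of $r^{-1}(-(au')'+Vu)$ is positive definite. Then $-(av')'+Vv=0$ has a solution $v$ which is positive on the closed interval, and we scale it so that $\int(av^2)^{-1}=1$. Dividing by $v$ and using $\int^x(av^2)^{-1}$ as new variable turns the operator into a string with mass $rv^2dx$. Control intervals are mapped to intervals.

The new measure has an a.e.\ positive density, so $\sigma_j\sim cj^2$ by Krein's asymptotic formula \cite{KK} whenever $\omega$ is a proper subinterval. Thus \eqref{eq} is null controllable from such an interval if and only if $\beta>\frac12$.
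\end{example}

\begin{example}[Cantor strings]\label{cantor}
Let $\omega=(p,1)$, and let $m$ on $(0,p)$ be the symmetric Cantor measure with contraction ratio $r\in(0,\frac12)$. Then $\sigma_j$ is comparable to $j^{1/\rho}$ with $\rho=\log2/\log(2/r)$, cf.\ \cite{SV}. If $r\geq\frac18$, then $\rho\geq\frac14$, and controllability holds exactly for $\beta>\rho$, whatever $m$ is in $\omega$. In particular the half-heat equation is controllable in every time, even when $m$ is Lebesgue measure in $\omega$, so that $\sum\lambda_n^{-1/2}=\infty$.
\end{example}

\section{Exponents below $\frac14$ and the minimal time}

If $\beta<\frac14$ and $n(\lambda)=O(\lambda^\beta)$ while $\sum\nu_j^{-\beta}=\infty$, the results of Section~2 leave a gap. We show that for a string which is homogeneous in $\omega$ the lower bound is the truth.

\begin{theorem}\label{time}
Let $0<\beta<\frac14$. Assume that $m$ is Lebesgue measure on $(p,p+\delta)$ and on $(q-\delta,q)$ for some $\delta\in(0,q-p)$. Then
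\[
 \Tmin=\max\{\tau,\tau'\}.
\]
In particular, \eqref{eq} is null controllable in some time if and only if $j=O(\sigma_j^\beta)$, and in every time if and only if $j=o(\sigma_j^\beta)$.
\end{theorem}

If there are only finitely many $\sigma_j$, both conditions are understood to hold. The proof recovers the outer part of a state $u$, in a weak norm, from the restrictions to $\omega$ of $v=(1+L^\beta)^{-2}u$ and $L^\beta v$. This is a quantitative form of the antilocality of fractional powers, a property going back to M.~Riesz \cite{Ri}.

\begin{proof}
In view of Proposition~\ref{lower}, it suffices to show that $\Tmin\leq T_1$ for every finite $T_1>\max\{\tau,\tau'\}$. For such $T_1$ to exist we must have $n(t)\lesssim t^\beta$. Let $w\in L^2(m)$. We use the variables $k=\lambda^{1/2}$ and $z=\lambda^\beta=k^{2\beta}$.

\medskip\noindent\textit{Step 1: A zero-free majorant.}
Let $\varepsilon>0$ be small, put $\vartheta:=\varepsilon/4$, and consider the sector $\Sigma:=\{|\arg k|\leq\pi+\vartheta\}$. Since $\beta<\frac14$, we have $\Re z\geq c|z|$ in $\Sigma$ with $c>0$ independent of $\varepsilon$. Put
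\[
 x_j:=(\lambda/\nu_j)^{1/4},\qquad Z_j:=\tfrac12(x_j+x_j^{-1}),\qquad \xi_j:=\tfrac12(|x_j|+|x_j|^{-1}).
\]
Then $\cos(\arg x_j)\geq-\varepsilon/8$ in $\Sigma$, and $\sum\xi_j^{-1}\lesssim1+|z|$. Dropping the index, we have
\[
 \Big|\frac{1-x}{1+x}\Big|^2\leq\frac{\xi+\varepsilon/8}{\xi-\varepsilon/8},\qquad
 |Z|^2-|Z+\varepsilon|^2\leq\varepsilon^2\Big(\frac\xi4-1\Big),
\]
and $|Z+\varepsilon|\geq\xi/2$ if $\xi>4$. The roots of $1+2\varepsilon x+x^2$ satisfy $\cos(\arg x)=-\varepsilon$, so they do not occur in $\Sigma$. It follows that
\[
 \Big|\frac{1-x^4}{(1+x)^2(1+2\varepsilon x+x^2)}\Big|
 =\Big|\frac{1-x}{1+x}\Big|\,\frac{|Z|}{|Z+\varepsilon|}\leq e^{C\varepsilon/\xi}.
\]
Hence, for a suitable $C_0$ independent of $\varepsilon$, the function
\[
 H_\varepsilon(k):=e^{C_0\varepsilon z}\prod_j(1+x_j)^2(1+2\varepsilon x_j+x_j^2)
\]
is analytic and zero-free in $\Sigma$ and satisfies $|D|\lesssim|H_\varepsilon|$. By \eqref{ND} we can apply Lemma~\ref{im} to the vector-valued function $\mathbf 1_{(0,p]}\varphi(\cdot,\lambda)/H_\varepsilon$. After decreasing $\vartheta$ we get
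\begin{equation}\label{NH}
 N\preceq|H_\varepsilon|\quad\text{in }\Sigma .
\end{equation}
For $k>0$ we have $1+2\varepsilon x+x^2=(1+x^2)(1+\varepsilon/\xi)$, and so $H_\varepsilon(k)\lesssim H(\lambda)e^{C\varepsilon z}$ with $C$ independent of $\varepsilon$. As $T_1>\tau$, we can fix $\varepsilon$ so small that, for some $\eta>0$,
\begin{equation}\label{gain}
 e^{-T_1z}H_\varepsilon(k)\lesssim e^{-\eta z}N(\lambda),\qquad k>0 .
\end{equation}

\medskip\noindent\textit{Step 2: A jump problem.}
Set $E(k):=D_1(k^2)-ikD(k^2)$. Integration by parts gives $D_1\bar D=\int_0^p|\varphi'|^2dx-k^2N^2$. Consequently
\begin{equation}\label{HB}
 |E(k)|^2\geq|D_1|^2+|kD|^2+2|k|^2N^2\Im k,\qquad\Im k\geq0 .
\end{equation}
In particular $E$ has no zeros in the closed upper half-plane. For $k>0$ put
\[
 J(k):=\frac{2ik\,e^{-T_1z}\hat w(k^2)}{E(k)E(-k)} .
\]
We have $|\hat w|\leq N\|w\|$. So by \eqref{gain}, for $k\geq1$,
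\[
 |J(k)|H_\varepsilon(k)\lesssim\|w\|\,ke^{-\eta z}\frac{N^2}{D^2+D_1^2} .
\]
By \eqref{lagr}, the last quotient is the $\lambda$-derivative of $\arg(D_1+iD)$. Its integral over $0<\lambda<R$ is thus at most $\pi(n(R)+1)$. It follows that $\int_0^\infty|JH_\varepsilon|(s^2)\,ds\lesssim\|w\|$. For $k\in\Sigma$ with $\arg k\neq0$ define
\[
 \Phi(k):=\frac1{2\pi i\,H_\varepsilon(k)}\int_0^\infty\frac{J(s^2)H_\varepsilon(s^2)}{s-k^{1/2}}\,ds .
\]
The density is real analytic on $(0,\infty)$. Hence $\Phi$ continues analytically across the ray $\arg k=0$ from either side, and its jump there is $J$. Therefore the functions
\begin{align*}
 f_+(k)&:=\begin{cases}E(k)\Phi(k),&0<\arg k<\pi+\vartheta,\\
 E(k)\Phi(k)+2ik\,e^{-T_1z}\hat w/E(-k),&-\vartheta<\arg k<0,\end{cases}\\[1mm]
 f_-(k)&:=\begin{cases}E(-k)\Phi(k),&-\pi-\vartheta<\arg k<0,\\
 E(-k)\Phi(k)-2ik\,e^{-T_1z}\hat w/E(k),&0<\arg k<\vartheta,\end{cases}
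\end{align*}
are analytic across this ray, and
\begin{equation}\label{split}
 E(-k)f_+(k)-E(k)f_-(k)=2ik\,e^{-T_1z}\hat w(k^2),\qquad k>0 .
\end{equation}
By \eqref{DN} and \eqref{NH} we have $|E(\pm k)\Phi(k)|\preceq\|w\|/|\Im k^{1/2}|$. By \eqref{HB} the terms containing $\hat w$ are $\preceq\|w\|/|\Im k|^{1/2}$. Both bounds are $\preceq\|w\|\,|\Im\lambda|^{-2}$. Decreasing $\vartheta$ once more, we conclude from Lemma~\ref{im} that $|f_\pm|\preceq\|w\|$ in the respective closed sectors.

\medskip\noindent\textit{Step 3: Two profiles.}
For $-\vartheta\leq\arg\kappa\leq\pi+\vartheta$ put $z_+:=\kappa^{2\beta}$ and $z_-:=e^{-2\pi i\beta}\kappa^{2\beta}$. Both have positive real part, and $|z_+-z_-|=2\sin(\pi\beta)|\kappa|^{2\beta}$. With $Q(z):=z^\ell(1+z)^{-2\ell}$, define analytic functions $A,B$ by
\[
 A+z_+B=Q(z_+)f_+(\kappa),\qquad A+z_-B=Q(z_-)f_-(e^{-i\pi}\kappa).
\]
For every sufficiently large $\ell\in\mathbb N$ we have $|A|+|B|\lesssim\|w\|(1+|\kappa|)^{-2}$. Taking $\kappa=k$ and $\kappa=e^{i\pi}k$ with $k>0$ gives
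\begin{equation}\label{AB}
 A(\pm k)+zB(\pm k)=Q(z)f_\pm(k),\qquad z=k^{2\beta}.
\end{equation}
By the Paley--Wiener theorem, $a(x):=\frac1{2\pi}\int_{\mathbb R}A(\kappa)e^{-i\kappa x}d\kappa$ vanishes for $x<0$ and has $L^2$-norm $\lesssim\|w\|$. For $x>0$ we rotate the path of integration to the rays $\arg\kappa=-\vartheta$ and $\arg\kappa=\pi+\vartheta$. This gives
\[
 |a^{(j)}(x)|\lesssim\|w\|\,j!\,(x\sin\vartheta)^{-j-1},\qquad j\geq0 .
\]
Choose $\chi$ with $\chi=1$ on $(-\infty,\delta/2]$, $\chi=0$ on $[\delta,\infty)$, and $|\chi^{(j)}|\leq C^{j+1}j!^2$. For $j\geq1$, the $j$-th derivative of $(1-\chi)a$ has $L^1$-norm at most $C^{j+1}j!^2\|w\|$. Optimising in $j$, we obtain
\begin{equation}\label{cut}
 \Big|A(\kappa)-\int_0^\delta\chi(x)a(x)e^{i\kappa x}dx\Big|\lesssim\|w\|e^{-c|\kappa|^{1/2}},\qquad\kappa\in\mathbb R .
\end{equation}
The same holds for $B$ and its inverse Fourier transform $b$.

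\medskip\noindent\textit{Step 4: Conclusion.}
Let $k=\sqrt{\lambda_n}$. We have $e_n=e_n'(0)\varphi(\cdot,\lambda_n)$. Since the string is homogeneous on $(p,p+\delta)$,
\[
 e_n(p+x)=\frac{e_n'(0)}{2ik}\big(E(-k)e^{ikx}-E(k)e^{-ikx}\big),\qquad0<x<\delta .
\]
The numbers $|e_n'(0)E(\pm k)|=|e_n'(p+)\mp ike_n(p)|$ are bounded by a power of $\lambda_n$. Thus \eqref{split}, \eqref{AB} and \eqref{cut} give, with a smaller $c>0$,
\[
 \int_0^\delta\big(\chi(a+\mu_nb)\big)(x)\,e_n(p+x)\,dx
 =Q(\mu_n)e^{-T_1\mu_n}\int_{(0,p]}we_n\,dm+O\big(\|w\|e^{-c\lambda_n^{1/4}}\big).
\]
Construct $\tilde a,\tilde b$ for the right outer part in the same way and with the same $\ell$. For $x\in\omega$ put
\[
 g(z)(x):=\frac{\big(\chi(a+zb)\big)(x-p)+\big(\chi(\tilde a+z\tilde b)\big)(q-x)+Q(z)e^{-T_1z}w(x)}{(1+z)^2}.
\]
Then $\|g\|_{H^2}\lesssim\|w\|$. The interpolation condition of Lemma~\ref{interp} holds with
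\[
 \theta_n=(1+\mu_n)^{-2}Q(\mu_n)e^{-T_1\mu_n},\qquad r_n=Ce^{-c\lambda_n^{1/4}} .
\]
Since $\beta<\frac14$ and $\lambda_n\gtrsim n^2$, the series $\sum|r_n/\theta_n|^2$ converges. Hence $\Tmin\leq T_1$.
\end{proof}

Some hypothesis on $m$ inside $\omega$ is needed in Theorem~\ref{time}. This is shown by a two-dimensional version of Fattorini's obstruction \cite{Fa}.

\begin{proposition}\label{atoms}
Let $\beta>0$, and let the restriction of $m$ to $\omega$ consist of two atoms. If $\sum\sigma_j^{-\beta}=\infty$, then $\Tmin=\infty$.
\end{proposition}

\begin{proof}
We have $\sum1/\mu_n=\infty$ because $\lambda_n\leq\sigma_n$. So a bounded analytic function in $\Re z>0$ which vanishes at all but finitely many $\mu_n$ is zero. Suppose that $\Tmin<\infty$, and let $g_j$ be the function in \eqref{mom} for $w=e_j$. It takes values in $L^2(\omega)\cong\mathbb C^2$.

For $n\notin\{1,j\}$, both $g_1(\mu_n)$ and $g_j(\mu_n)$ annihilate the nonzero vector $\mathbf 1_\omega e_n$. Hence $\det(g_1,g_j)\equiv0$. For $j\geq2$ the vector $g_1(\mu_j)$ annihilates $\mathbf 1_\omega e_j$ and $g_j(\mu_j)$ does not, so $g_1(\mu_j)=0$. Thus $g_1\equiv0$, which contradicts \eqref{mom} for $n=1$.
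\end{proof}

\begin{example}
Take the Cantor string of Example~\ref{cantor} with $r<\frac18$, and let $\beta=\rho$. Every $\beta\in(0,\frac14)$ arises in this way, and $\sum\sigma_j^{-\beta}=\infty$. If $m$ is Lebesgue measure in $\omega$, then $0<\Tmin<\infty$ by Theorem~\ref{time}. If $m$ consists of two atoms in $\omega$, then $\Tmin=\infty$ by Proposition~\ref{atoms}. Hence the bound $\frac14$ in Theorem~\ref{main}$\,(ii)$ cannot be lowered, and below it no criterion can involve the uncontrolled part alone.
\end{example}

One case is not decided by our results. It is the critical case $\beta=\rho<\frac14$ with $j=O(\sigma_j^\beta)$ and $\sum\sigma_j^{-\beta}=\infty$, for a general measure inside $\omega$. Which measures on $\omega$ give $\Tmin=\max\{\tau,\tau'\}$ for all outer parts?

\end{document}
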